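\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[total={6.5in,8.75in}]{geometry}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hn}{\mathrm{H}_n}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{The idempotents of the Hecke modules $\otimes^n\K^2$ and $\otimes^n\K^3$\\ for every field $\K$ and every $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Hecke algebra $\hn(q)$ and the quantum algebra $\mathrm U_q\mathfrak{gl}_N$ have commuting actions on $\otimes^n\K^N$. For $N=2$ and $\K=\C$, Provencher and Saint-Aubin wrote the projectors onto the indecomposable $\hn$-summands in terms of the quantum algebra, and asked for an extension to higher rank. We construct a complete set of primitive orthogonal idempotents for $N=2$ and $N=3$, for every $n$, every field $\K$ and every $q\in\K^\times$. For $N=2$ each coefficient is given in closed form, as a product over the digits of its index. For $N=3$ the idempotents are explicit polynomials in the divided powers, labelled by sequences of Gelfand--Tsetlin patterns. The image of every idempotent is identified as a Young module.
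\end{abstract}

\tableofcontents

\section{Introduction}

The Hamiltonian of the open $\mathrm U_q\mathfrak{gl}_N$-invariant spin chain is a sum of generators of the Hecke algebra $\hn(q)$ acting on $\otimes^n\C^N$. The case $N=2$ is the XXZ chain, where the action factors through the Temperley--Lieb algebra. Any splitting of the state space into $\hn$-modules puts the Hamiltonian in block form, and the finest splittings are given by primitive idempotents of the algebra of $\hn$-endomorphisms. The same idempotents are of interest over other fields. For $q=1$ and positive characteristic, they cut the permutation modules of the symmetric group into Young modules.

Provencher and Saint-Aubin \cite{PSA} constructed them for $N=2$ over $\C$. They gave a closed formula for generic $q$, and showed that at a root of unity the primitive idempotents are limits of single generic ones or of sums of two. For $N=2$ and $q=1$, the problem was solved in characteristic $2$ by Doty, Erdmann and Henke \cite{DEH} and in characteristic $3$ by Kochhar \cite{Ko}. Yoshii \cite{Y1}, extending work of Seligman \cite{Se}, constructed the primitive idempotents for all Frobenius kernels of $\mathrm{SL}_2$; the case $N=2$, $q=1$ in any positive characteristic can be extracted from his work. The restricted quantum $\mathfrak{sl}_2$ over $\C$ is treated in \cite{Ar}. (The generalised Jones--Wenzl projectors of \cite{MS,STWZ} belong to the Temperley--Lieb algebra itself, on the other side of the duality.) All these constructions are in rank one, where the endomorphisms of a weight space commute. The extension to higher rank is the question that closes \cite{PSA}; see also the introduction of \cite{Y2}. We know of no earlier solution for $N=3$ at roots of unity, even over $\C$.

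This paper solves the problem for $N\le3$ with no hypothesis on the field or on $q$. For $N=2$, Theorem \ref{thm:two} gives a single closed formula. It evaluates the limits of \cite{PSA}, and it includes roots of unity in positive characteristic. The main result is Theorem \ref{thm:three}, for $N=3$. Here the endomorphisms of a weight space no longer commute, and the sums of generic idempotents over residue classes are in general not primitive. We split them by an explicit operator and then propagate the result with the quantum Frobenius map. The labels and all the scalars are given in advance, so no linear system has to be solved. We do not obtain such formulas for $N\ge4$.

Section \ref{sec:prelim} fixes notation and states the known results that we use. Sections \ref{sec:two} and \ref{sec:three} treat $N=2$ and $N=3$ and can be read independently. The concluding remarks give examples and discuss larger $N$. Two computations are left to the appendix.

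\section{Preliminaries}\label{sec:prelim}

Let $\K$ be a field and $q\in\K^\times$. The symbols $[a]=(q^a-q^{-a})/(q-q^{-1})$, $[a]!$ and $\qbin ab$ denote the usual Laurent polynomials evaluated at $q$. We often use
\begin{equation}\label{eq:basic}
[a+d][b+d]-[a][b]=[d][a+b+d].
\end{equation}
Let $p\ge2$ be the least positive integer with $[p]=0$. If there is none, put $p=\infty$; congruence modulo $p$ then means equality. For finite $p$, the number $\eta=q^p$ is $\pm1$ and $[a+p]=\eta[a]$. Let $\chi$ be the characteristic of $\K$ if it is positive, and $\chi=\infty$ otherwise. Thus $p=\chi$ when $q=\pm1$.

For $Q=q^2$ we also write $(a)_Q=q^{a-1}[a]$ and $\binom ab_Q=q^{b(a-b)}\qbin ab$. These are polynomials in $Q$ for $a\ge0$. For finite $p$, the $q$-Lucas theorem states that
\begin{equation}\label{eq:lucas}
\binom{a_0+pa_1}{b_0+pb_1}_Q=\binom{a_0}{b_0}_Q\binom{a_1}{b_1},\qquad 0\le a_0,b_0<p,\quad a_1,b_1\ge0 .
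\end{equation}

\subsection{The algebra $\mathrm U_q\mathfrak{gl}_N$}

We use Lusztig's form $\mathrm U_q$, with divided powers $E_i^{(r)},F_i^{(r)}$ for $1\le i<N$ \cite{Lu}. Modules are finite-dimensional and graded by weights $\mu\in\Z^N$, so any $\K$-valued function of the weight acts on them. Write $H_i$ for $\mu\mapsto\mu_i$ and put $K_i=q^{H_i-H_{i+1}}$. Then $E_iF_j-F_jE_i=\delta_{ij}[H_i-H_{i+1}]$ and the Serre relations hold. On a tensor product, $E_i^{(r)}$ and $F_i^{(r)}$ act as
\begin{equation}\label{eq:coprod}
\sum_{a+b=r}q^{ab}E_i^{(a)}K_i^b\otimes E_i^{(b)}\qquad\text{and}\qquad\sum_{a+b=r}q^{-ab}F_i^{(a)}\otimes K_i^{-a}F_i^{(b)} .
\end{equation}
Partitions have at most $N$ parts. The Weyl module of highest weight $\lambda$ is $\Delta(\lambda)$, and $L(\lambda)$ is its irreducible quotient. They coincide if $p=\infty$.

Suppose $p<\infty$ and put $q^*=q^{p^2}=\pm1$. By the quantum Frobenius map \cite[Theorem 35.1.9]{Lu}, a $\mathrm U_{q^*}$-module $M$ becomes a $\mathrm U_q$-module $M^{\Fr}$. The weights are multiplied by $p$, the operators $E_i^{(pr)},F_i^{(pr)}$ act as $E_i^{(r)},F_i^{(r)}$ did, and the other divided powers act as zero. A partition is \emph{restricted} if $\lambda_N$ and all $\lambda_i-\lambda_{i+1}$ are less than $p$. Every partition is uniquely $\lambda^0+p\lambda^1$ with $\lambda^0$ restricted and $\lambda^1$ a partition. Steinberg's tensor product theorem \cite[\S3.2]{Do} gives
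\begin{equation}\label{eq:steinberg}
L(\lambda^0+p\lambda^1)\cong L(\lambda^0)\otimes L^*(\lambda^1)^{\Fr},
\end{equation}
where $L^*$ denotes an irreducible $\mathrm U_{q^*}$-module. (This isomorphism follows from the equality of the characters, so it does not depend on the conventions for the quantum group.)

\subsection{The Gelfand--Tsetlin basis for $N=3$}\label{sec:gt}

Let $v$ be an indeterminate and $\mathcal O$ the localisation of $\K[v]$ at $v=q$. The irreducible module $\Delta_v(\lambda)$ over $\K(v)$, with parameter $v$, contains an $\mathcal O$-lattice stable under the divided powers whose reduction at $v=q$ is $\Delta(\lambda)$. An operator preserving this lattice is called \emph{regular}. It has a value at $v=q$, and taking this value commutes with taking the trace.

A \emph{pattern} of shape $\lambda$ is an array of integers $T=(l_1,l_2,l_3;m_1,m_2;t)$ with $l_i=\lambda_i+1-i$ and
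\[
l_1\ge m_1>l_2\ge m_2>l_3,\qquad m_1>t\ge m_2 .
\]
The weight of any such array, pattern or not, is
\[
\mu(T)=(t+1,\ m_1+m_2-t,\ l_1+l_2+l_3+2-m_1-m_2).
\]
The module $\Delta_v(\lambda)$ has a basis of vectors $\ket T$ of weight $\mu(T)$, indexed by the patterns of shape $\lambda$, with the following properties \cite{Ji}, \cite[\S7.3]{KS}. First,
\begin{equation}\label{eq:gt1}
F_1E_1\ket T=[m_1-t-1][t+1-m_2]\ket T .
\end{equation}
Second, $E_2\ket T$ and $F_2\ket T$ are combinations of the patterns obtained by raising, respectively lowering, one of $m_1,m_2$ by $1$. If $T'$ comes from $T$ by raising one of them from $x$ to $x+1$, the other being $y$, then
\begin{equation}\label{eq:gt2}
\bra TF_2\ket{T'}\bra{T'}E_2\ket T=\frac{\omega(x)}{[x-y][x+1-y]},\qquad \omega(x)=-[x-l_1][x-l_2][x-l_3][x-t].
\end{equation}
In these two formulas the brackets are taken at $v$.

We also need the composition factors of the restricted Weyl modules, which are known over every field (see \cite{Pa}). Let $p<\infty$ and let $\lambda$ be restricted. If $l_1-l_2<p$, $l_2-l_3<p$ and $l_1-l_3>p$, then $\Delta(\lambda)$ has exactly two composition factors. They are $L(\lambda)$ and $L(\lambda^-)=\Delta(\lambda^-)$, where $\lambda^-$ has top row $(l_3+p,l_2,l_1-p)$. In all other cases $\Delta(\lambda)$ is irreducible.

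\subsection{The quantum Schur--Weyl duality}

The space $\otimes^n\K^N$ is the direct sum of its weight spaces $W_\mu$, and each is an $\hn$-module. For all $\K$ and $q$, the image of $\mathrm U_q$ is the whole $q$-Schur algebra $\End_{\hn}(\otimes^n\K^N)$ \cite{Ma,DPS}. Its irreducible modules are the $L(\lambda)$ with $|\lambda|=n$, and they are absolutely irreducible. An idempotent is therefore primitive exactly when it has rank one on $\bigoplus_\lambda L(\lambda)$. We say that it has \emph{type} $\lambda$ if it is non-zero on $L(\lambda)$. Primitive idempotents of the same type are conjugate. Their image in $\otimes^n\K^N$ is, up to isomorphism, the indecomposable \emph{Young module} $Y^\lambda$ \cite{DJ,Do}.

The following form of the usual lifting of idempotents will be used for $N=3$.

\begin{lem}\label{lem:lift}
Let $y_1,\dots,y_r\in A=\End_{\hn}W_\mu$ act on $\bigoplus_\lambda L(\lambda)_\mu$ as orthogonal projectors of rank one with sum $1$. Put $D=\dim W_\mu$ and
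\[
f_i=1-(1-y_i^D)^D,\qquad z_i=f_i\sum_{s=0}^{D-1}\Bigl(1-\sum_jf_j\Bigr)^s .
\]
Then the $z_i$ are primitive orthogonal idempotents with sum $1$. Moreover $z_i$ acts as $y_i$ on every $L(\lambda)_\mu$, and $z_iW_\mu=y_i^DW_\mu$.
\end{lem}
\begin{proof}
The kernel of the action on $\bigoplus L(\lambda)_\mu$ is the radical $J$ of $A$. Thus $y_i^2-y_i$ is nilpotent and its $D$-th power is zero. It follows that $f_i$ is an idempotent with image $y_i^DW_\mu$, congruent to $y_i$ modulo $J$. The element $u=\sum f_j$ lies in $1+J$, and $z_i=f_iu^{-1}$. Since $u$ is invertible, $A=\sum f_iA$. Both $\bigoplus f_iA$ and $A$ are projective covers of $A/J$, so they have the same dimension and the sum is direct. The identity $f_j=\sum_if_iu^{-1}f_j$ now forces $f_iu^{-1}f_j=\delta_{ij}f_j$. Hence $z_iz_j=\delta_{ij}z_j$, and the other claims follow.
\end{proof}

\section{Decomposition of $\otimes^n\K^2$}\label{sec:two}

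As in \cite{PSA}, write $W_m$ for the space of weight $(n/2+m,n/2-m)$ and put $S_r=F_1^{(r)}E_1^{(r)}$. We take $m\ge0$; for negative $m$, exchange $E_1$ and $F_1$. The $S_r$ span $\End_{\hn}W_m$ and vanish on $W_m$ for $r>n/2-m$. Put $w=2m$, $Q=q^2$ and $B_r=q^{r(w+r)}S_r$. By Proposition \ref{prop:mult},
\begin{equation}\label{eq:system}
B_aB_b=\sum_{s=\max(a,b)}^{a+b}Q^{-a(s-a)-b(s-b)}\binom sa_Q\binom sb_Q\binom{w+a+b}{a+b-s}_QB_s .
\end{equation}
A sequence of operators $(B_r)_{r\ge0}$, almost all zero, that satisfies \eqref{eq:system} will be called a \emph{$(Q,w)$-system}. Its members commute and $B_0$ is their unit. We shall split a system according to the eigenvalues of $B_1$, and find a new system, with $Q=1$, inside each piece.

\subsection{The first digit}

Put $x_i=Q^{1-i}(i)_Q(i+w+1)_Q$. For $a=1$, equation \eqref{eq:system} reads $(B_1-x_r)B_r=Q^{-2r}(r+1)_Q^2B_{r+1}$. Hence
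\begin{equation}\label{eq:newton}
\prod_{i<r}(B_1-x_i)=Q^{-r(r-1)}\bigl((r)_Q!\bigr)^2B_r .
\end{equation}
By \eqref{eq:basic}, $x_d-x_i=Q^{1-d}(d-i)_Q(d+i+w+1)_Q$. For distinct $i,d\in[0,p)$ we therefore have $x_i=x_d$ if and only if $d+i+w+1\equiv0\bmod p$.

Call $d\in[0,p)$ \emph{leading} if $x_d\ne x_i$ for all $0\le i<d$. This is equivalent to $\binom{2d+w}d_Q\ne0$. A leading $d$ has at most one \emph{partner}, that is, an integer $d'$ with $d<d'<p$ and $x_{d'}=x_d$. For leading $d$ and $d\le r<p$, define
\begin{equation}\label{eq:alpha}
\alpha_r(Q,w,d)=\frac{Q^{-r(r-1)}\bigl((r)_Q!\bigr)^2}{\prod'_i(x_d-x_i)}\times
\begin{cases}\sum'_i(x_i-x_d)^{-1}&\text{if $d$ has a partner $d'\le r$,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
The primes restrict $i$ to $0\le i\le r$ with $x_i\ne x_d$. For $r<d$ put $\alpha_r(Q,w,d)=0$. Note that $\alpha_d(Q,w,d)\ne0$ and $\alpha_0(Q,w,0)=1$.

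\begin{lem}\label{lem:first}
In a $(Q,w)$-system, the elements $\epsilon_d=\sum_{r<p}\alpha_r(Q,w,d)B_r$, for $d$ leading, are orthogonal idempotents (possibly zero) with sum $B_0$. Moreover $(B_1-x_d)^2\epsilon_d=0$.
\end{lem}
\begin{proof}
Let $R=p$ if $p<\infty$, and let $R$ be large otherwise. By \eqref{eq:newton}, $\prod_{i<R}(X-x_i)$ annihilates $B_1$. The projector onto the generalised eigenspace of $x_d$ is thus $f(B_1)$, where $f$ has degree less than $R$ and interpolates $1$ at $x_d$ and $0$ at the other nodes, with multiplicities. By Newton's formula, the coefficient of $\prod_{i<r}(X-x_i)$ in $f$ is the sum of the residues of $f(X)/\prod_{i\le r}(X-x_i)$. This is the residue of $\prod_{i\le r}(X-x_i)^{-1}$ at $x_d$. The pole has order at most two, and with \eqref{eq:newton} we obtain \eqref{eq:alpha}.
\end{proof}

\begin{lem}\label{lem:carry}
Let $p<\infty$. In a $(Q,w)$-system:
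\begin{enumerate}
\item[(1)] $B_iB_{pr}=B_{i+pr}$ for $0\le i<p$;
\item[(2)] for $d$ leading, $(\epsilon_dB_{pr})_{r\ge0}$ is a $(1,w')$-system, where $w'=\lfloor(w+d)/p\rfloor$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), equation \eqref{eq:lucas} leaves only the term $s=i+pr$ of \eqref{eq:system}, with coefficient $1$.

For (2), write $w=c+pu$ with $0\le c<p$, and put $h=p-c$. If $x_i=x_{i'}$ for distinct $i,i'<p$, then $i+i'+c+1$ equals $p$ or $2p$. In the first case both indices are less than $h$, and in the second both are at least $h$. So $\prod_{i<h}(X-x_i)$ and $\prod_{h\le i<p}(X-x_i)$ are coprime. By \eqref{eq:newton}, if $d<h$ then $\epsilon_dB_i=0$ for $h\le i<p$, while if $d\ge h$ then $B_h$ is invertible on the image of $\epsilon_d$.

Suppose $d<h$, so that $w'=u$. Expand $B_{pa}B_{pb}$ by \eqref{eq:system} and consider the term of index $i+ps$ with $0<i<p$. Its last binomial vanishes unless $p-i\le c$, that is $i\ge h$, and then $\epsilon_d$ annihilates the term by (1). The remaining terms give
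\begin{equation}\label{eq:next}
\epsilon_dB_{pa}B_{pb}=\sum_s\binom sa\binom sb\binom{w'+a+b}{a+b-s}\epsilon_dB_{ps},
\end{equation}
as required.

Suppose $d\ge h$, so that $w'=u+1$. Expand $B_{h+pa}B_{pb}$ instead. The upper entry of the last binomial is $p(w'+a+b)$, so only the indices $h+ps$ contribute. Their coefficients are those of \eqref{eq:next}. Now use (1), multiply by $\epsilon_d$ and cancel $B_h$.
\end{proof}

For $q=1$, part (1) is in \cite{DEH}, and the role of the carry in part (2) was seen in characteristic $3$ in \cite{Ko}.

\subsection{The idempotents}

Put $P_0=1$ and $P_s=p\chi^{s-1}$ for $s\ge1$, keeping only the finite terms of this sequence. Every integer $r\ge0$ has a unique expansion $r=\sum r_sP_s$ with $0\le r_0<p$ and $0\le r_s<\chi$ for $s\ge1$. Put $Q_0=q^2$ and $Q_s=1$ for $s\ge1$.

\begin{thm}[Idempotents for $N=2$]\label{thm:two}
Let $\K$ and $q$ be arbitrary. For each $j\in\{m,m+1,\dots,n/2\}$ with $\qbin{2j}{j-m}\ne0$ in $\K$, let $k=j-m$ and
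\begin{equation}\label{eq:ztwo}
z_{j,m}=\sum_{r=k}^{n/2-m}q^{r(2m+r)}\Bigl(\prod_s\alpha_{r_s}(Q_s,w_s,k_s)\Bigr)S_r,
\qquad w_s=\Bigl\lfloor\frac{j+m}{P_s}\Bigr\rfloor-\Bigl\lfloor\frac{j-m}{P_s}\Bigr\rfloor .
\end{equation}
These elements are primitive orthogonal idempotents of $\End_{\hn}W_m$ with sum $1$, and $z_{j,m}W_m\cong Y^{(n/2+j,\,n/2-j)}$.
\end{thm}
\begin{proof}
Suppose first that $p<\infty$, and write $k=d+pk'$ with $0\le d<p$. Then $w_1$ is the integer $w'$ of Lemma \ref{lem:carry}. By \eqref{eq:lucas}, $\binom{2k+w}k_Q$ vanishes unless $d$ is leading. When $d$ is leading, the addition of $k$ and $k+w$ has no carry in the lowest digit, and
\[
\binom{2k+w}k_Q=\binom{2d+w}d_Q\binom{2k'+w'}{k'} .
\]
By iteration, the condition on $j$ says that every $k_s$ is leading for $(Q_s,w_s)$. This is also true for $p=\infty$. Thus \eqref{eq:ztwo} is well defined.

In any $(Q,w)$-system, put $z_k=\sum_r\prod_s\alpha_{r_s}(Q_s,w_s,k_s)B_r$ for each $k\ge0$ with $\binom{2k+w}k_Q\ne0$. Only indices $r\ge k$ occur, and the coefficient of $B_k$ is non-zero. We claim that the $z_k$ are orthogonal idempotents (possibly zero) with sum $B_0$, and that each $B_r$ is a scalar plus a nilpotent on the image of each $z_k$.

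The claim is clear if $B_r=0$ for all $r>0$. If $p=\infty$ it is Lemma \ref{lem:first}. Otherwise we use induction on the largest $r$ with $B_r\ne0$. By Lemma \ref{lem:carry}(1), $z_{d+pk'}$ is the element $z_{k'}$ of the $(1,w')$-system $(\epsilon_dB_{pr})$. For fixed $d$ these elements are therefore orthogonal idempotents with sum $\epsilon_d$, and each $B_{pr}$ has a single eigenvalue on their images. The same holds for $B_{i+pr}=B_iB_{pr}$, because $B_i$ is a polynomial in $B_1$ for $i<p$. Lemma \ref{lem:first} completes the induction.

On $W_m$, the claim shows that the commutative algebra $z_{j,m}\End_{\hn}W_m$ is local or zero. Also $z_k=0$ for $k>n/2-m$. Let $\Delta_j=\Delta(n/2+j,n/2-j)$. Its space of weight $m$ is a line on which $S_r=0$ for $r>k$ and $S_k=\qbin{2j}k\ne0$. Hence $z_{j,m}$ is non-zero on $\Delta_j$, and so it is primitive. It annihilates $\Delta_{j'}$ for $j'<j$, since all $S_r$ with $r\ge k$ vanish there in weight $m$. Every composition factor of $\Delta_j$ other than its head is a quotient of such a $\Delta_{j'}$. The type of $z_{j,m}$ is therefore $(n/2+j,n/2-j)$.
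\end{proof}

A commutative algebra has only one complete set of primitive idempotents. Over $\C$, formula \eqref{eq:ztwo} therefore evaluates the limits in \cite{PSA}. For $q=1$, the condition on $j$ is the known criterion for a two-row Young module to occur in $W_m$ \cite{He}.

\section{Decomposition of $\otimes^n\K^3$}\label{sec:three}

We proceed in three steps. We first separate patterns according to their residues modulo $p$, as is done for paths in \cite{GW}. On the restricted irreducible modules this gives projectors of rank one or two, and the second step splits those of rank two. The last step passes to arbitrary highest weights by \eqref{eq:steinberg}.

Put $\bar F_i=q^{H_i+H_{i+1}}F_i$. An operator is \emph{small} if it is a polynomial in the $E_i$, the $\bar F_i$ and functions of the weight modulo $p$. The factor in $\bar F_i$ will remove signs in the last step.

\subsection{Patterns modulo $p$}

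The \emph{class} $\kappa$ of an array consists of the multisets $\{l_1,l_2,l_3\}$ and $\{m_1,m_2\}$ and the entry $t$, all taken modulo $p$. It determines the weight modulo $p$. Proposition \ref{prop:capelli} gives an explicit operator $C(x)$ that acts on $\Delta(\lambda)$ as the scalar $\prod_i[l_i-x]$. The three operators
\[
X_0=q^{H_1+H_2+H_3}C(0),\qquad X_1=q^{H_1+H_2+H_3}C(1),\qquad X_2=\bar F_1E_1
\]
are small. Their eigenvalues on $\ket T$, taken at $v=q$, are
\[
\xi_x=q^{l_1+l_2+l_3+3}\prod_{i=1}^3[l_i-x]\quad(x=0,1),\qquad \xi_2=q^{m_1+m_2+1}[m_1-t-1][t+1-m_2].
\]
These three numbers depend only on the class of the array.

\begin{lem}\label{lem:separate}
A class is determined by its weight modulo $p$ and by $\xi_0,\xi_1,\xi_2$.
\end{lem}
\begin{proof}
Take two classes with the same data, and represent them by arrays of equal weight. Their middle rows are then $(m_1,m_2)$ and $(m_1+d,m_2-d)$ for some $d$. By \eqref{eq:basic}, equality of $\xi_2$ means $[d][m_1-m_2+d]=0$. So the middle rows agree as multisets modulo $p$.

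The top rows $l,l'$ have equal sums. With $v$ in place of $q$, the terms in $v^{\pm3x}$ therefore cancel in $f(x)=\prod[l_i-x]-\prod[l'_i-x]$. Hence $f(x+1)+f(x-1)=[2]f(x)$, and this identity specialises to $v=q$. There $f(0)=f(1)=0$, so $f=0$. The two products thus have the same zeros, that is, the two rows have the same set of residues. A multiset of three residues is determined by its underlying set and its sum.
\end{proof}

Let $1_\kappa$ be the indicator function of the weights congruent to that of $\kappa$. Define the small operators
\begin{equation}\label{eq:eps}
g_\kappa=1_\kappa\prod_{i=0}^2\ \prod_{\xi\ne\xi_i(\kappa)}\frac{X_i-\xi}{\xi_i(\kappa)-\xi},\qquad \epsilon_\kappa=2g_\kappa^2-g_\kappa^4 .
\end{equation}
In the $i$-th factor, $\xi$ runs over the values of $\xi_i$ on the classes with the same weight as $\kappa$ modulo $p$. If $p=\infty$, we use only classes of patterns, so that the product is again finite.

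\begin{lem}\label{lem:class}
Suppose $l_1-l_2\le p$. The projector of $\Delta_v(\lambda)$ onto the span of the $\ket T$ of class $\kappa$, along the other $\ket T$, is regular. Its value at $v=q$ is the action of $\epsilon_\kappa$ on $\Delta(\lambda)$.
\end{lem}
\begin{proof}
Fix a weight space. By Lemma \ref{lem:separate}, two eigenvalues of $X_2$ on it agree at $v=q$ exactly when their patterns have the same class. The factors of the characteristic polynomial that belong to different classes are thus comaximal in $\mathcal O[X]$. So the projector is regular, and its value is the projector onto a generalised eigenspace of $X_2$, or zero.

These eigenspaces have dimension at most two. Indeed $m_1\in(l_2,l_1]$ is determined by its residue, and it determines the pattern of the given weight. By Lemma \ref{lem:separate}, $g_\kappa$ has eigenvalue $1$ on the eigenspace belonging to $\kappa$ and $0$ on the others. Finally, $2X^2-X^4$ is congruent to $1$ modulo $(X-1)^2$ and to $0$ modulo $X^2$.
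\end{proof}

If $p=\infty$, each class contains a single pattern and the $\epsilon_\kappa$ already have rank one. Until the end of Section \ref{sec:split} we assume $p<\infty$.

\begin{defn}
A \emph{digit} is a pattern of restricted shape that does not satisfy all three of
\begin{equation}\label{eq:excluded}
l_1-l_3>p,\qquad m_1\le l_3+p,\qquad m_2>l_1-p .
\end{equation}
\end{defn}

Patterns satisfying \eqref{eq:excluded} exist exactly when the restricted module $\Delta(\lambda)$ is reducible. Replacing their top row by $(l_3+p,l_2,l_1-p)$ matches them with all the patterns of shape $\lambda^-$, and it preserves class and weight. Lemma \ref{lem:class}, applied to $\lambda$ and $\lambda^-$, gives for every restricted $\lambda$
\begin{equation}\label{eq:rank}
\operatorname{rank}\bigl(\epsilon_\kappa\text{ on }L(\lambda)_\mu\bigr)=\#\{\text{digits of shape $\lambda$, weight $\mu$ and class $\kappa$}\}.
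\end{equation}

To count these digits, draw a class on the cycle $\Z/p\Z$, and call $l_1,l_2,l_3,t$ its four \emph{marks}. They are counted with multiplicity. The \emph{arc} $[a,b)$ is $\{a,a+1,\dots,b-1\}$.

\begin{defn}
A class is \emph{critical} if $m_1\equiv m_2$. Otherwise $m_1$ and $m_2$ cut the cycle into two arcs. The class is \emph{balanced} if each arc carries two marks. In the remaining case it is \emph{unbalanced}, and its \emph{light arc} $[a,b)$ is the one with at most one mark. We write $b=a+d$ with $0<d<p$.
\end{defn}

For an unbalanced array $\tau$, let $\tau^\uparrow$ be obtained by adding $d$ to the middle entry congruent to $a$. Let $\tau^\downarrow$ be obtained by subtracting $d$ from the middle entry congruent to $b$. Their classes $\kappa^\uparrow$ and $\kappa^\downarrow$ are critical and depend only on the class $\kappa$ of $\tau$.

\begin{lem}\label{lem:digits}
\begin{enumerate}
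\item[(1)] A critical or balanced class contains exactly one digit.
\item[(2)] Every unbalanced digit falls in one line of the table below. The last column defines its \emph{sign}.
\item[(3)] An unbalanced class contains at most one digit of each sign.
\end{enumerate}
\end{lem}
\[
\begin{array}{c|l|c|c|c|c}
m_1-m_2&\text{condition}&\text{mark on light arc}&\tau^\uparrow\text{ a digit}&\tau^\downarrow\text{ a digit}&\text{sign}\\\hline
p-d&m_1\le l_3+p,\ m_2\le l_1-p&l_3&\text{yes}&\text{no}&+\\
p-d&m_1>l_3+p,\ m_2\le l_1-p&\text{none}&\text{yes}&\text{yes}&-\\
p-d&m_1>l_3+p,\ m_2>l_1-p&l_1&\text{no}&\text{yes}&-\\
p+d&t\ge m_2+p&t&\text{yes}&\text{no}&+\\
p+d&m_1-p\le t<m_2+p&\text{none}&\text{yes}&\text{yes}&+\\
p+d&t<m_1-p&t&\text{no}&\text{yes}&-
\end{array}
\]
\begin{proof}
Adding $p$ to all six entries preserves the class, and the condition $0\le\lambda_3<p$ selects one translate. We may therefore drop this condition and count up to translation. The other conditions for a restricted shape are $l_1-p\le l_2\le l_3+p$. They imply $0<m_1-m_2<2p$.

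Suppose $m_1-m_2=p$, which is the critical case. The conditions for a restricted pattern become
\[
m_2\le l_1-p\le l_2\le l_3+p<m_2+p,\qquad m_2\le t<m_2+p .
\]
Given the class and the integer $m_2$, there is exactly one solution. It does not satisfy \eqref{eq:excluded}, which would force $m_1-m_2<p$.

Suppose $m_1-m_2<p$. The arc $[m_2,m_1)$ carries $l_2$ and $t$. The arc $[m_1,m_2+p)$ carries $l_1$ if and only if $m_2>l_1-p$, and it carries $l_3$ if and only if $m_1\le l_3+p$. Both inequalities hold when $l_1-l_3\le p$. Thus the patterns \eqref{eq:excluded} are balanced, and a digit with $m_1-m_2<p$ is balanced exactly when $l_1-l_3\le p$. Such a digit is recovered from any balanced class as follows. The arc carrying $t$ is $[m_2,m_1)$, and its other mark is $l_2$. The two marks in $[m_1,m_2+p)$ are $l_1\le l_3+p$.

For the other digits with $m_1-m_2<p$, the light arc is $[m_1,m_2+p)$. The middle row of $\tau^\uparrow$ is $(m_2+p,m_2)$, which gives a pattern if and only if $m_2\le l_1-p$. That of $\tau^\downarrow$ is $(m_1,m_1-p)$, which gives a pattern if and only if $m_1>l_3+p$. This proves the first three lines.

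Suppose $m_1-m_2>p$. Then $m_1-p\le l_1-p\le l_2\le l_3+p<m_2+p$. So the class is unbalanced, its light arc is $[m_2,m_1-p)$, and only $t$ can lie on this arc. The middle rows of $\tau^\uparrow$ and $\tau^\downarrow$ are $(m_1,m_1-p)$ and $(m_2+p,m_2)$. Both interlace the top row, and comparison with $t$ gives the last three lines. This proves (1) and (2).

For (3), the class tells whether the light arc carries a mark of the top row, the mark $t$, or no mark. Together with the sign, this determines the line of the table, hence $m_1-m_2$. The digit is then recovered from the unique digit of $\kappa^\uparrow$ if it is positive, and from that of $\kappa^\downarrow$ if it is negative.
\end{proof}

\subsection{Splitting the unbalanced classes}\label{sec:split}

Let $\mathbb L$ be the direct sum of the $L(\lambda)$ over all restricted $\lambda$. The projector of a critical class has rank one on $\mathbb L$. To split an unbalanced class $\kappa$, we therefore pass to $\kappa^\uparrow$ and come back. This step is modelled on the nil-Hecke and Serre relations of Khovanov and Lauda \cite{KL}, which are related to Gelfand--Tsetlin theory in \cite{KTWWY}; no result of those papers is used.

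For an integer $x$, put $\langle x\rangle=[x]$ if $p\nmid x$ and $\langle x\rangle=q^x$ if $p\mid x$. Then $\langle x\rangle\ne0$ and $\langle x+p\rangle=\eta\langle x\rangle$. For an unbalanced class with light arc $[a,a+d)$, define
\begin{gather*}
G=\frac{(-1)^d}{[d]!\,[d-1]!}\prod_{x=a}^{a+d-1}\langle x-l_1\rangle\langle x-l_2\rangle\langle x-l_3\rangle\langle x-t\rangle,\qquad
\gamma_\kappa=-q^{d(l_1+l_2+l_3+2-t)}G,\\
R_\kappa=\begin{cases}1&\text{if the light arc carries one mark,}\\[1mm]
\dfrac{\xi_2(\kappa)-X_2}{q^{2a+d+1}[d]}&\text{if it carries none.}\end{cases}
\end{gather*}
The scalar $\gamma_\kappa$ is non-zero, and neither $\gamma_\kappa$ nor $R_\kappa$ depends on the integers chosen to represent the residues. For a digit $\tau$ of class $\kappa$, define the small operator
\begin{equation}\label{eq:ydigit}
y_\tau=\begin{cases}\epsilon_\kappa&\text{if $\tau$ is critical or balanced,}\\
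\epsilon_\kappa^+&\text{if $\tau$ is positive,}\\
\epsilon_\kappa-\epsilon_\kappa^+&\text{if $\tau$ is negative,}\end{cases}
\qquad\text{where}\quad
\epsilon^+_\kappa=\gamma_\kappa^{-1}R_\kappa\,\epsilon_\kappa\,\bar F_2^{\,d}\,\epsilon_{\kappa^\uparrow}\,E_2^d\,\epsilon_\kappa .
\end{equation}

\begin{prop}\label{prop:digit}
The $y_\tau$ act on $\mathbb L$ as orthogonal projectors of rank one with sum $1$. The image of $y_\tau$ lies in $L(\lambda(\tau))_{\mu(\tau)}$, where $\lambda(\tau)$ is the shape of $\tau$.
\end{prop}
\begin{proof}
The $\epsilon_\kappa$ are orthogonal projectors on $\mathbb L$ with sum $1$. Equation \eqref{eq:rank} and Lemma \ref{lem:digits}(1) settle the critical and balanced classes. Let $\kappa$ be unbalanced, and let $\sigma=(l_1,l_2,l_3;b+p,b;t)$ be the digit of $\kappa^\uparrow$. Let $\lambda$ be its shape and put $a=b-d$. The operator $\epsilon^+_\kappa$ factors through $\epsilon_{\kappa^\uparrow}$, so it has rank at most one on $\mathbb L$ and vanishes outside $L(\lambda)$. We show that its trace is $1$.

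The patterns \eqref{eq:excluded} are balanced, so $\epsilon_{\kappa^\uparrow}$ annihilates the radical of $\Delta(\lambda)$. The trace can therefore be computed on $\Delta(\lambda)$. By Lemma \ref{lem:class}, it can be computed on $\Delta_v(\lambda)$ and then evaluated at $v=q$.

The vector $F_2^d\ket\sigma$ involves the middle rows $(b+p-i,b-d+i)$ with $0\le i\le d$. Since $d<p$, only two of these arrays have class $\kappa$. They are $T_1$, with middle row $(a+p,b)$, and $T_2$, with middle row $(b+p,a)$. Each is joined to $\sigma$ by a single sequence of $d$ steps. By \eqref{eq:gt2}, the products $\theta_i=\bra\sigma E_2^d\ket{T_i}\bra{T_i}F_2^d\ket\sigma$ are
\begin{equation}\label{eq:theta}
\theta_1=\frac{\prod_{x=a}^{b-1}\omega(x+p)}{\prod_{i=1}^d[p-i][p-i+1]},\qquad
\theta_2=\frac{\prod_{x=a}^{b-1}\omega(x)}{\prod_{i=1}^d[p+i][p+i-1]} .
\end{equation}
If $T_i$ is not a pattern we put $\theta_i=0$. Formula \eqref{eq:theta} remains true, because $\omega$ vanishes at the first step that leaves the set of patterns. Each denominator contains the factor $[p]$ once. After division by $[p]$, their values at $v=q$ are $-\eta[d]![d-1]!$ and $\eta[d]![d-1]!$ respectively.

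\emph{One mark.} Exactly one of the $4d$ brackets in the numerator of $\theta_2$ has the form $[cp]$ with $c\in\Z$. At $v=q$, the Laurent polynomial $[cp]/[p]$ takes the value $c\eta^{c-1}=c\eta\langle cp\rangle$. Hence $\theta_2$ takes the value $cG$. In $\theta_1$ all $4d$ arguments are shifted by $p$. This replaces $c$ by $c+1$ and leaves the product of the $\langle\,\cdot\,\rangle$ unchanged. So $\theta_1$ takes the value $-(c+1)G$, and $\theta_1+\theta_2$ takes the value $-G$.

\emph{No mark.} Now $[p]\theta_2$ takes the value $\eta G$. Lift $R_\kappa$ to a regular operator by replacing $q$ by $v$, and $\xi_2(\kappa)$ by the eigenvalue formula for $T_1$ at $v$. This lift is zero on $\ket{T_1}$. By \eqref{eq:basic} and \eqref{eq:gt1}, its eigenvalue on $\ket{T_2}$ is
\[
-\frac{v^{a+b+p+1}[d][p]}{v^{a+b+1}[d]}=-v^p[p].
\]
The weighted sum is therefore $-v^p[p]\theta_2$, which again takes the value $-G$.

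In both cases, replacing $F_2^d$ by $\bar F_2^{\,d}$ multiplies the result by $q^{d(l_1+l_2+l_3+2-t)}$ and gives $\gamma_\kappa$. So $\epsilon_\kappa^+$ has trace $1$ and is a projector of rank one on $\mathbb L$. It satisfies $\epsilon_\kappa\epsilon_\kappa^+=\epsilon_\kappa^+=\epsilon_\kappa^+\epsilon_\kappa$ there, and its image has the shape and weight of $T_1$ and $T_2$.

Since the trace is non-zero, one of $T_1,T_2$ is a pattern, and $T_2$ is one if there is no mark. This pattern is unbalanced, hence a digit, and the table shows that it is positive. By \eqref{eq:rank} and Lemma \ref{lem:digits}(3), the projector $\epsilon_\kappa-\epsilon_\kappa^+$ is zero unless $\kappa$ has a negative digit. In that case it has rank one, with the shape and weight of that digit.
\end{proof}

\subsection{The idempotents}

For $p<\infty$ and a digit $\tau$, define a linear substitution $\Phi_\tau$ on formal linear combinations of words in the divided powers by
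\[
\Phi_\tau(u_1u_2\cdots u_s)=y_\tau\hat u_1y_\tau\hat u_2\cdots y_\tau\hat u_sy_\tau,\qquad
\widehat{E_i^{(r)}}=\eta^{r(\mu_i(\tau)-\mu_{i+1}(\tau))}E_i^{(pr)},\quad\widehat{F_i^{(r)}}=F_i^{(pr)} .
\]
The empty word is sent to $y_\tau$.

\begin{lem}\label{lem:frob}
Let $M$ be a $\mathrm U_{q^*}$-module and $u$ a linear combination of words. Then $\Phi_\tau(u)$ acts on $\mathbb L\otimes M^{\Fr}$ as $y_\tau\otimes u$.
\end{lem}
\begin{proof}
The operators $E_i$ and $F_i$ vanish on $M^{\Fr}$, whose weights are divisible by $p$. By \eqref{eq:coprod}, $E_i$ acts as $E_i\otimes1$, and $\bar F_i$ acts as $\bar F_i\otimes q^{2H_{i+1}}=\bar F_i\otimes1$. So every small operator acts on the first factor only. In particular $y_\tau$ acts as $y_\tau\otimes1$.

On $\mathbb L$, the projector $y_\tau$ is supported in the single weight $\mu(\tau)$. Between two copies of $y_\tau\otimes1$, only the terms of \eqref{eq:coprod} with $a=0$ survive. For $E_i^{(pr)}$ and $F_i^{(pr)}$ these are $K_i^{pr}\otimes E_i^{(pr)}$ and $1\otimes F_i^{(pr)}$. The sign in the substitution cancels $K_i^{pr}$. This proves the lemma for one letter, and the general case follows by multiplication.
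\end{proof}

\begin{defn}\label{def:labels}
The set $\mathcal T_q(n)$ of \emph{labels} is defined as follows. Each label $T$ has a shape $\lambda(T)$, a weight $\mu(T)$ and an expression $y_T$.
\begin{enumerate}
\item[(1)] If $n=0$, there is one label. Its shape and weight are $0$, and $y_T=1$.
\item[(2)] If $n>0$ and $p=\infty$, the labels are the patterns whose shape has size $n$. Here $y_T=\epsilon_\kappa$, where $\kappa$ is the class of $T$.
\item[(3)] If $n>0$ and $p<\infty$, the labels are the pairs $T=(\tau,T')$, where $\tau$ is a digit, $T'\in\mathcal T_{q^*}(n')$ and $|\lambda(\tau)|+pn'=n$. Here
\[
\lambda(T)=\lambda(\tau)+p\lambda(T'),\qquad\mu(T)=\mu(\tau)+p\mu(T'),\qquad y_T=\Phi_\tau(y_{T'}).
\]
\end{enumerate}
The expression $y_T$ is applied only to vectors of weight $\mu(T)$, and is extended by zero on the other weights. Every function of the weight occurring in it is then a known scalar, so $y_T$ is a linear combination of words.
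\end{defn}

At a complex root of unity $q\ne\pm1$, a label with $n'>0$ is thus one digit followed by one ordinary pattern. At a root of unity in positive characteristic, a label is a finite sequence of digits, the first for $p$ and the others for $\chi$.

\begin{thm}[Idempotents for $N=3$]\label{thm:three}
Let $\K$, $q$ and $n$ be arbitrary, let $W_\mu$ be a weight space of $\otimes^n\K^3$, and let $D=\dim W_\mu$. For $T\in\mathcal T_q(n)$ of weight $\mu$, put
\begin{equation}\label{eq:zthree}
f_T=1-(1-y_T^D)^D,\qquad z_T=f_T\sum_{s=0}^{D-1}\Bigl(1-\sum_{\mu(S)=\mu}f_S\Bigr)^s ,
\end{equation}
where $S$ runs over $\mathcal T_q(n)$.
\begin{enumerate}
\item[(1)] The $z_T$ are primitive orthogonal idempotents of $\End_{\hn}W_\mu$ with sum $1$.
\item[(2)] The image of $z_T$ is $y_T^DW_\mu$, and it is isomorphic to $Y^{\lambda(T)}$.
\end{enumerate}
In particular, $W_\mu=\bigoplus_{\mu(T)=\mu}y_T^DW_\mu$ is a decomposition into indecomposable $\hn$-modules.
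\end{thm}
\begin{proof}
By Lemma \ref{lem:lift}, it suffices to prove the following statement. The $y_T$ with $T\in\mathcal T_q(n)$ act on $\bigoplus_{|\lambda|=n}L(\lambda)$ as orthogonal projectors of rank one with sum $1$, and the image of $y_T$ lies in $L(\lambda(T))_{\mu(T)}$.

We use induction on $n$, for all $q$ at once. The case $n=0$ is trivial, and the case $p=\infty$ is Lemma \ref{lem:class}. Otherwise write $L(\lambda)=L(\lambda^0)\otimes L^*(\lambda^1)^{\Fr}$ as in \eqref{eq:steinberg}. On the image of $y_\tau\otimes1$, the total weight is $\mu(\tau)+p\mu(T')$ exactly when the weight in $L^*(\lambda^1)$ is $\mu(T')$. By Lemma \ref{lem:frob}, $y_{(\tau,T')}$ therefore acts as $y_\tau\otimes y_{T'}$.

This operator is zero unless $\lambda(\tau)=\lambda^0$, and in that case $|\lambda^1|=n'<n$. Proposition \ref{prop:digit} applies to the first factor and the induction hypothesis to the second. The operator is thus a projector of rank one if $\lambda(T')=\lambda^1$, and zero otherwise. These projectors are orthogonal and sum to the identity of $L(\lambda)$.
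\end{proof}

\section{Concluding remarks}

Formulas \eqref{eq:ztwo} and \eqref{eq:zthree} decompose $\otimes^n\K^2$ and $\otimes^n\K^3$ for all values of the parameters. Here is one example of each.

Take $N=2$, $\K=\mathbb F_9$ and $q^2=-1$, so that $p=2$ and $\chi=3$. For $n=10$ and $m=0$, the condition of Theorem \ref{thm:two} leaves $j=0$ and $j=2$, and
\[
z_{0,0}=1+S_2-S_4,\qquad z_{2,0}=S_4-S_2 .
\]
So $W_0$ has two indecomposable summands, whereas it has three over $\C$ with $q^2=-1$.

Take $N=n=3$, $q^2=-1$ and $\mu=(1,1,1)$, so that $W_\mu$ is the regular module of $\mathrm H_3$. There are three labels of this weight. One comes from the balanced digit $(1,0,-1;1,0;0)$. The other two come from the digits $(2,0,-2;2,-1;0)$ and $(2,0,-2;1,0;0)$ of shape $(2,1)$. These share an unbalanced class $\kappa$ with $d=1$ and no mark on the light arc, so the operators $X_i$ do not separate them. Here $\gamma_\kappa=-1$ and $\epsilon_\kappa^+=F_1E_1\,\epsilon_\kappa F_2\,\epsilon_{\kappa^\uparrow}E_2\,\epsilon_\kappa$. On the two-dimensional space $L(2,1)_\mu$, this is the product $e_1e_2$ of two Temperley--Lieb generators, which is indeed a projector of rank one.

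The question of \cite{PSA} concerns every $N$, and we have answered it only for $N\le3$. Lemmas \ref{lem:lift} and \ref{lem:frob} and the induction in Theorem \ref{thm:three} do not depend on the rank. What is missing at a root of unity is the analogue of Proposition \ref{prop:digit}. For given $N$, $\K$ and $q$, this is a finite problem that does not involve $n$.

One feature of our solution cannot persist. For $N=3$ the set of digits depends on $p$ alone. For $N\ge5$ and $p=2$, the shape $(2,2,1)$ is restricted, and $\dim L(2,2,1)_{(1^5)}$ is the dimension of the irreducible $\mathrm H_5$-module $D^{(3,2)}$. This dimension is $5$ for $\K=\C$, $q=i$, and $4$ for $\K=\mathbb F_2$, $q=1$. Any set of digits for $N\ge5$ must therefore depend on the field. We leave the case $N=4$ open.

\appendix
\section{Basic identities}

\begin{prop}\label{prop:mult}
On $W_m$ with $w=2m\ge0$, the operators $B_r=q^{r(w+r)}S_r$ satisfy \eqref{eq:system}.
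\end{prop}
\begin{proof}
This is a rescaling of the product rule in the appendix of \cite{PSA}. Drop the index $1$. On $E^{(b)}W_m$, the commutation relation of the divided powers reads $E^{(a)}F^{(b)}=\sum_i\qbin{w+a+b}iF^{(b-i)}E^{(a-i)}$. With $s=a+b-i$, it gives
\[
S_aS_b=\sum_s\qbin sa\qbin sb\qbin{w+a+b}{a+b-s}S_s .
\]
Passing to the $B_r$ and to binomials in $Q$ produces $q$ to the power
\[
a(w+a)+b(w+b)-s(w+s)-a(s-a)-b(s-b)-(a+b-s)(w+s),
\]
which equals $-2a(s-a)-2b(s-b)$.
\end{proof}

The next operator is a form of the quantum Capelli element \cite{NUW}. We verify its properties directly. Let $N=3$ and $x\in\Z$. On vectors of weight $\mu$, put $h_i=\mu_i+1-i-x$ and
\begin{gather*}
C(x)=[h_1][h_2][h_3]-[h_3]F_1E_1-[h_1]F_2E_2-F_1F_2A_+(h_2)-F_2F_1A_-(h_2),\\
A_+(h)=[h+1]E_2E_1-[h]E_1E_2,\qquad A_-(h)=[h-1]E_1E_2-[h]E_2E_1 .
\end{gather*}

\begin{prop}\label{prop:capelli}
The operator $C(x)$ acts on $\Delta(\lambda)$ as $[l_1-x][l_2-x][l_3-x]$, and $q^{H_1+H_2+H_3}C(x)$ is small.
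\end{prop}
\begin{proof}
It suffices to prove the first claim on $\Delta_v(\lambda)$. The operator $E_1$ changes $(h_1,h_2,h_3)$ into $(h_1+1,h_2-1,h_3)$. Put $u=h_1-h_2$, and in $E_1C(x)$ move $E_1$ to the right of the $F_i$. Comparing with $C(x)E_1$, we find that the terms beginning with $F_1$ alone agree. The terms beginning with no $F$, with $F_2$ alone, and with two $F$'s agree provided that
\begin{gather*}
[h_1][h_2]-[u+1]=[h_1+1][h_2-1],\\
[h_1]E_1E_2+[u+1]A_+(h_2)+[u]A_-(h_2)=[h_1+1]E_2E_1,\\
E_1A_\pm(h_2)=A_\pm(h_2-1)E_1 .
\end{gather*}
The first two equations follow from \eqref{eq:basic} with $d=1$. The third is a multiple of the Serre relation $E_1^2E_2-[2]E_1E_2E_1+E_2E_1^2=0$. So $C(x)$ commutes with $E_1$. Exchanging the indices $1,2$ of the generators and replacing $h_i$ by $-h_{4-i}$ preserves the relations and changes $C(x)$ into $-C(x)$. Hence $C(x)$ also commutes with $E_2$.

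The operator $C(x)-\prod[l_i-x]$ preserves weights and annihilates the highest weight vector. Its image is stable under $E_1$ and $E_2$ and has no component of weight $\lambda$. Since $\Delta_v(\lambda)$ is irreducible, this image is zero.

Finally, rewrite $q^{H_1+H_2+H_3}C(x)$ in terms of the $\bar F_i$. Each coefficient becomes a constant times a product of factors $q^{\pm H_i}[H_i+c]$ with $c\in\Z$. These depend only on the weight modulo $p$.
\end{proof}

\end{document}
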